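\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}_p}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textit{Step }#1. #2\par\nobreak\smallskip}

\title[Large deviations for the chemical distance: a short proof]
{A short proof of the large deviation bounds for the chemical distance in
supercritical Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In supercritical Bernoulli percolation on $\Zd$, the graph distance $D(0,x)$
between two connected points is asymptotic to a norm $\mu(x)$. Garet and
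Marchand showed that the event
\[
\Bigl\{0\lr x,\ \frac{D(0,x)}{\mu(x)}\notin(1-\eps,1+\eps)\Bigr\}
\]
has exponentially small probability in $\|x\|_1$, uniformly in the direction.
We give a short proof, for every $d\ge2$ and every $p>p_c$. For the upper
tail, we replace the renormalized percolation model by about $\sqrt{\|x\|_1}$
independent tubes, each of which fails with probability at most
$\exp(-c\sqrt{\|x\|_1})$. The lower tail follows from one application of the
BK inequality.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This note concerns the probability that the shortest open path between two
distant points of a percolation cluster has an atypical length.

We begin with the model. Let $d\ge2$. Under $\P$, the nearest-neighbor edges of
$\Zd$ are independently \emph{open} with probability $p$ and \emph{closed}
otherwise. We fix $p\in(p_c,1]$, where $p_c=p_c(d)$ is the critical
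probability. We write $x\lr y$ when a path of open edges joins $x$ to $y$, and
$C_\infty$ for the almost surely unique infinite cluster. The \emph{chemical
distance} $D(x,y)$ is the least number of edges in an open path from $x$ to $y$,
with $D(x,y)=+\infty$ if there is no such path.

Antal and Pisztora~\cite{AP} showed that, outside an event of exponentially
small probability, $D(0,x)$ is either infinite or bounded by a constant multiple
of $\|x\|_1$; see~\eqref{ap} below. The exact rate of growth was identified by
Garet and Marchand, by means of the subadditive ergodic theorem.

\begin{prop}[\cite{GM04}]\label{lln}
There is a norm $\mu$ on $\Rd$ with the following property. Almost surely on
$\{0\in C_\infty\}$, for every $z\in\Zd$, the ratio $D(0,kz)/k$ tends to
$\mu(z)$ as $k\to+\infty$ along the integers such that $kz\in C_\infty$.
\end{prop}

This statement gives no speed of convergence. Our purpose is to give a short
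proof of the main theorem of~\cite{GM07}, which provides one.

\begin{theorem}[Garet and Marchand {\cite[Theorem 1.2]{GM07}}]\label{main}
For every $p\in(p_c,1]$ and every $\eps>0$,
\[
\limsup_{\|x\|_1\to+\infty}
\frac{\ln\P\bigl(0\lr x,\ D(0,x)/\mu(x)\notin(1-\eps,1+\eps)\bigr)}{\|x\|_1}<0 .
\]
\end{theorem}

Theorem~\ref{main} is the conjunction of the next two statements. We prove the
upper large deviation bound in Section~\ref{upper}.

\begin{theorem}\label{devsup}
For every $p\in(p_c,1]$ and every $\eps\in(0,1)$, there are $A,c>0$ such that
\[
\forall x\in\Zd\qquad
\P\bigl(0\lr x,\ D(0,x)\ge(1+\eps)\mu(x)\bigr)\le Ae^{-c\|x\|_1}.
\]
\end{theorem}

The proof in~\cite{GM07} has two stages. A separate theorem for $p$ close to $1$
is obtained first, from the connectivity of cluster boundaries and a count of
paths. It is then applied, through the domination theorem of~\cite{LSS}, to a
renormalized lattice adapted to the direction of $x$. The later works known to us
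also rely on such a renormalization. Kubota~\cite{Ku} uses the theorem for $p$
close to $1$ in the frog model. Dembin and Nakajima~\cite{DN} prove a box-to-box
estimate at speed $\|x\|_1^{d-1}$ by renormalizing in each of many disjoint
two-dimensional slabs.

We need neither stage. Put $n=\|x\|_\infty$, and consider a tube parallel to
$[0,x]$, made of $\sqrt n$ links of size $\sqrt n$. A link is \emph{broken} with
probability at most $e^{-c\sqrt n}$, so a union bound excludes broken links, and
no detour ever has to be built. A link is \emph{slow} with probability $o(1)$, so
a positive fraction of slow links also has probability at most $e^{-c\sqrt n}$.
There is room near $[0,x]$ for a number of disjoint tubes of order $\sqrt n$, and
they all fail with probability at most $e^{-cn}$.

Parallel tubes are a classical device in first-passage percolation: see
Kesten~\cite[Section~5]{K}, Chow and Zhang~\cite{CZ} and Nakajima~\cite{N}, as
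well as the slabs of~\cite{DN}. The classical tubes have bounded width, and such
tubes are blocked by closed edges when $p<1$. The point of this note is that the
width $\sqrt n$ removes this obstacle and still gives the speed $n$. A
truncation at scales up to $\sqrt n$ already appears in~\cite{GM10}, where it
leads to a bound $e^{-c\sqrt n}$ for deviations of order $n$.

We prove the lower large deviation bound in Section~\ref{lower}.

\begin{theorem}\label{devinf}
For every $p\in(p_c,1]$ and every $\eps\in(0,1)$, there are $A,c>0$ such that
\[
\forall x\in\Zd\qquad
\P\bigl(D(0,x)\le(1-\eps)\mu(x)\bigr)\le Ae^{-c\|x\|_1}.
\]
\end{theorem}

For this bound, \cite{GM07} uses the asymptotic shape theorem, support
hyperplanes, crossings of tilted boxes, and the loop removal and coloring of
Grimmett and Kesten~\cite{GK}. We follow instead the idea of
Kesten~\cite[Theorem~5.2]{K}, extended to all directions by Ahlberg~\cite{Ah}:
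cut the path into pieces and apply the BK inequality. For the chemical distance
one can cut at deterministic times, and the argument reduces to a bound on one
finite sum.

Finally, Section~\ref{shape} recalls how Theorem~\ref{main} controls the set
$B_t=\{x\in\Zd: D(0,x)\le t\}$. Let $\mathcal B_\mu$ be the closed unit ball of
$\mu$, and let $\mathcal D$ be the Hausdorff distance associated with~$\mu$.

\begin{coro}[{\cite[Theorem 1.7]{GM07}}]\label{devshape}
For every $p\in(p_c,1]$ and every $\eps>0$, there are $A,c>0$ such that
\[
\forall t>0\qquad
\P\bigl(\mathcal D(B_t/t,\mathcal B_\mu)\ge\eps\bigm|0\in C_\infty\bigr)\le Ae^{-ct}.
\]
\end{coro}

Apart from the ergodic theorem and the BK inequality, we use three known results:
Proposition~\ref{lln}, the bound of Antal and Pisztora, and the exponential decay
of the radius of finite clusters. All three are also taken as known
in~\cite{GM07}, and we use no result proved in that paper. The next section
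states these tools and derives the two lemmas that serve for both tails.

\section{Notation and preliminary results}\label{prelim}

\subsection{Norms and cubes}
From now on $\|\cdot\|$ is the supremum norm. Since
$\|x\|\le\|x\|_1\le d\|x\|$, we may prove the theorems with $\|x\|$ in the
exponent. Since $D(0,x)\ge\|x\|$, we have $\mu\ge\|\cdot\|$. The letters $A$ and
$c$ stand for positive constants that depend only on $d$, $p$ and $\eps$, and may
change from line to line.

For $y\in\Rd$ and a real number $r\ge1$, set
\begin{align*}
\Lambda(y,r)&=\{u\in\Zd:\ \|u-y\|\le r\},\\
W(y,r)&=\{u\in\Lambda(y,r):\ u\lr v\text{ for some $v$ with }\|v-u\|\ge r\}.
\end{align*}
The set $W(y,r)$ contains $C_\infty\cap\Lambda(y,r)$, and it is determined by the
edges inside $\Lambda(y,3r)$. As in~\cite{GM07}, such a set serves as a local
substitute for the infinite cluster.

\subsection{Classical inequalities}
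By Antal and Pisztora~\cite[Theorem~1.1]{AP}, there is $\rho=\rho(d,p)\ge1$ such
that
\begin{equation}\label{ap}
\forall x\in\Zd\qquad \P\bigl(0\lr x,\ D(0,x)>\rho\|x\|\bigr)\le Ae^{-c\|x\|}.
\end{equation}
The radius of a finite cluster has an exponential tail (\cite{CCGKS,GrM}; see
\cite[Theorems 8.18 and 8.21]{G}):
\begin{equation}\label{finite}
\forall r\ge1\qquad \P\bigl(0\in W(0,r),\ 0\notin C_\infty\bigr)\le Ae^{-cr}.
\end{equation}
This implies the usual bound on the holes of the infinite cluster:
\begin{equation}\label{holes}
\forall y\in\Rd\quad\forall r\ge1\qquad
\P\bigl(C_\infty\cap\Lambda(y,r)=\varnothing\bigr)\le Ae^{-cr}.
\end{equation}
Indeed, it is enough to consider $y=0$ and integer $r$. The event
in~\eqref{holes} does not depend on the edges inside $\Lambda(0,r)$. It is thus
independent of $\{0\in W(0,r)\}$, whose probability is at least
$\P(0\in C_\infty)>0$, and the intersection of the two events is controlled
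by~\eqref{finite}.

We also recall the BK inequality (\cite{BK}; see \cite[Section~2.3]{G}). If
$E_1,\dots,E_k$ are increasing events that depend on finitely many edges, then the
probability that they are realized by $k$ pairwise disjoint sets of open edges is
at most $\prod_i\P(E_i)$.

\subsection{Chemical distance within a cube and between two cubes}
Fix an integer $\kappa\ge10\rho$ such that $\mu\le\kappa\|\cdot\|$. We call the
cube $\Lambda(y,r)$ \emph{regular} if
\[
\varnothing\ne W(y,r)\subset C_\infty
\qquad\text{and}\qquad
\forall u,v\in W(y,r)\quad D(u,v)\le\kappa r .
\]
The first lemma is a standard reformulation of the above estimates; compare
\cite[Corollary~2.2]{GM10}.

\begin{lemma}\label{regular}
For all $y\in\Rd$ and $r\ge1$, the cube $\Lambda(y,r)$ is regular with
probability at least $1-Ae^{-cr}$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(y,r)$ and $\Lambda'=\Lambda(y+(3r,0,\dots,0),r)$. Each has at
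most $(3r)^d$ points, and $r\le\|u-w\|\le5r$ for $u\in\Lambda$ and $w\in\Lambda'$.
By \eqref{ap}, \eqref{finite}, \eqref{holes} and a union bound, the following
holds with probability at least $1-Ae^{-cr}$: both cubes meet $C_\infty$, the set
$W(y,r)$ lies in $C_\infty$, and $D(u,w)\le5\rho r$ for all
$u\in C_\infty\cap\Lambda$ and $w\in C_\infty\cap\Lambda'$. Any two points of
$W(y,r)$ are then joined, through such a $w$, in at most $10\rho r$ steps.
\end{proof}

The second lemma restates Proposition~\ref{lln} for cubes. Let $G(y,y',r)$ be the
event that $W(y,r)$ and $W(y',r)$ are nonempty and that
\[
\forall u\in W(y,r)\quad\forall v\in W(y',r)\qquad
|D(u,v)-\mu(y'-y)|\le3\kappa r .
\]

\begin{lemma}\label{twocubes}
For every $M>0$, the quantity
\[
q_M(r)=\sup\bigl\{\P\bigl(G(y,y',r)^c\bigr):\ y,y'\in\Rd,\ \|y'-y\|\le Mr\bigr\}
\]
tends to $0$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
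Let $a$ be the first point of $C_\infty$ in a fixed enumeration of $\Zd$. For
$z\in\Zd$, let $k$ be the least integer $k\ge r$ such that $a+kz\in C_\infty$, and
put $b_z=a+kz$. Almost surely, the ergodic theorem and Proposition~\ref{lln} apply
from all base points at once, hence from $a$. By the former, the integers $j\ge0$
with $a+jz\in C_\infty$ have a positive density, so that $k/r\to1$ as
$r\to+\infty$. By the latter, $D(a,b_z)/r\to\mu(z)$. Therefore, with probability
tending to $1$, we have
\begin{equation}\label{anchors}
\|a\|\le r/4,\qquad\|b_z-rz\|\le r/4,\qquad|D(a,b_z)-\mu(rz)|\le r/2
\end{equation}
for each of the finitely many $z\in\Zd$ with $\|z\|\le M+1$.

Now let $r\ge4$ and $\|y'-y\|\le Mr$. By translation invariance we may assume that
$\|y\|\le1$. Choose $z\in\Zd$ with $\|y'-y-rz\|\le r/2$; then $\|z\|\le M+1$. The
inequalities~\eqref{anchors} give $a\in W(y,r)$, $b_z\in W(y',r)$ and
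$|D(a,b_z)-\mu(y'-y)|\le\kappa r$. If in addition $\Lambda(y,r)$ and
$\Lambda(y',r)$ are regular, then $G(y,y',r)$ holds by the triangle inequality.
Lemma~\ref{regular} completes the proof.
\end{proof}

\section{Upper large deviations: Proof of Theorem~\ref{devsup}}\label{upper}

\step{1}{Construction of the tubes.}

Set $\delta=\eps/(8\kappa)$ and $m=7\kappa$. We may assume that $n=\|x\|$ exceeds
a threshold that depends only on $d$, $p$ and $\eps$. Set
\[
N=\lceil\sqrt n\,\rceil,\qquad L=n/N,\qquad r=\delta L .
\]
These three numbers are of order $\sqrt n$. Some coordinate of $x$ has absolute
value $n$; let $e$ be the unit vector of another coordinate. For all real $s,t$,
the norm $\|sx+te\|$ is at least $|s|n$ and at least $|t|-|s|n$, hence at least
$|t|/2$. Thus the points
\[
y_{i,j}=\frac iN\,x+2mjL\,e,\qquad
0\le i\le N,\quad 0\le j\le\frac{\delta N}{4m},
\]
where $i$ and $j$ are integers, satisfy
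\begin{equation}\label{spacing}
\|y_{i,j}-y_{i',j'}\|\ge L\max\bigl(|i-i'|,\ m|j-j'|\bigr).
\end{equation}
For $1\le i\le N$, define
\[
T_{i,j}=\max\bigl\{D(u,v):\ u\in W(y_{i-1,j},r),\ v\in W(y_{i,j},r)\bigr\},
\]
with $T_{i,j}=+\infty$ if one of the two sets is empty. We say that the
\emph{link} $(i,j)$ is
\[
\text{\emph{broken} if }\ T_{i,j}>2\kappa L,\qquad\qquad
\text{\emph{slow} if }\ T_{i,j}>\frac{\mu(x)}N+3\kappa r .
\]
The links $(1,j),\dots,(N,j)$ form the $j$th \emph{tube}. A tube is \emph{good} if
it has no broken link and at most $\delta N$ slow links.

\step{2}{Existence of a good tube.}

Both thresholds above are at most $2\kappa L$, because $\mu(x)/N\le\kappa L$ and
$3r\le L$. To decide whether $(i,j)$ is broken or slow, it is thus enough to know
the two sets $W$, and the open paths of length at most $2\kappa L$ that end in
$\Lambda(y_{i,j},r)$. These only involve edges inside
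$\Lambda(y_{i,j},3\kappa L)$. By~\eqref{spacing} and since $m>6\kappa$, two such
cubes are disjoint when $j\ne j'$ or $|i-i'|\ge m$. Hence the tubes are
independent, and so are the links of one tube whose indices $i$ lie in a given
class modulo $m$.

If the cubes $\Lambda(y_{i-1,j},r)$, $\Lambda(y_{i,j},r)$ and
$\Lambda(y_{i,j},2L)$ are regular, then the two sets that define $T_{i,j}$ are
nonempty subsets of $C_\infty\cap\Lambda(y_{i,j},2L)$, and $T_{i,j}\le2\kappa L$.
So Lemmas~\ref{regular} and~\ref{twocubes} give, respectively,
\[
\P\bigl((i,j)\text{ is broken}\bigr)\le Ae^{-cr}
\qquad\text{and}\qquad
\P\bigl((i,j)\text{ is slow}\bigr)\le q:=q_{1/\delta}(r).
\]
If a tube has more than $\delta N$ slow links, then at least $\delta N/m$ of them
lie in one class modulo $m$, and there are at most $2^N$ choices for this set of
links. As $q\to0$ when $n\to+\infty$, we obtain, for large $n$,
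\[
\P(\text{the $j$th tube is not good})
\le NAe^{-cr}+\bigl(2q^{\delta/m}\bigr)^N\le e^{-c\sqrt n}.
\]
There are at least $\delta\sqrt n/(4m)$ tubes, so by independence
\begin{equation}\label{nogood}
\P(\text{no tube is good})\le e^{-cn}.
\end{equation}

\step{3}{Construction of a short path.}

Suppose that $0\lr x$, that the $j$th tube is good, and that the cubes
$\Lambda(0,\delta n)$ and $\Lambda(x,\delta n)$ are regular. Pick
$u_i\in W(y_{i,j},r)$ for $0\le i\le N$. Then
\[
D(u_0,u_N)\le\sum_{i=1}^NT_{i,j}
\le N\Bigl(\frac{\mu(x)}N+3\kappa r\Bigr)+\delta N\cdot2\kappa L
=\mu(x)+5\kappa\delta n .
\]
Both $\|u_0\|$ and $\|u_N-x\|$ are at most $2mjL+r\le\delta n$. Moreover,
$\{0,x\}$ and $\{u_0,u_N\}$ are pairs of connected points at distance at least
$n-2r\ge\delta n$. Hence $0,u_0\in W(0,\delta n)$ and $u_N,x\in W(x,\delta n)$,
and regularity yields
\[
D(0,x)\le D(u_0,u_N)+2\kappa\delta n\le\mu(x)+7\kappa\delta n<(1+\eps)\mu(x).
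\]
By~\eqref{nogood} and Lemma~\ref{regular}, we conclude that
\[
\P\bigl(0\lr x,\ D(0,x)\ge(1+\eps)\mu(x)\bigr)\le e^{-cn}+2Ae^{-c\delta n},
\]
which proves Theorem~\ref{devsup}.\qed

\section{Lower large deviations: Proof of Theorem~\ref{devinf}}\label{lower}

\step{1}{Choice of a scale.}

Fix an integer $M\ge1$ such that $(2M+5)^de^{3\kappa}<e^{\eps M}$. For an integer
$r\ge1$ and $z\in\Zd$, let $\pi_r(z)$ be the probability that some open path of
length at most $Mr$ (possibly of length $0$) joins $\Lambda(0,r)$ to
$\Lambda(rz,r)$. Set
\[
S_r=\sum_{z\in\Zd}\pi_r(z)\,e^{\mu(z)} .
\]
Only the $(2M+5)^d$ points with $\|z\|\le M+2$ can contribute to this sum.
Consider one of them with $\mu(z)>M+3\kappa$. Then $\|z\|>3$, so the ends $u,v$ of
a path as above satisfy $\|u-v\|\ge r$. Thus $u\in W(0,r)$ and $v\in W(rz,r)$,
while $D(u,v)\le Mr<\mu(rz)-3\kappa r$. This shows that $\pi_r(z)\le q_{M+2}(r)$,
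which tends to $0$ by Lemma~\ref{twocubes}. Consequently
\[
\limsup_{r\to+\infty}S_r\le(2M+5)^de^{M+3\kappa}<e^{(1+\eps)M},
\]
and we fix an integer $r$ such that $S_r\le e^{(1+\eps)M}$.

\step{2}{Decomposition of a short path.}

Let $x\ne0$ and $k=\lceil(1-\eps)\mu(x)/(Mr)\rceil$. If
$D(0,x)\le(1-\eps)\mu(x)$, then a shortest open path from $0$ to $x$ can be cut, at
points $0=v_0,v_1,\dots,v_k=x$, into $k$ edge-disjoint pieces of length at most
$Mr$. Choose $w_i\in\Zd$ with $v_i\in\Lambda(rw_i,r)$ and $w_0=0$. The increments
$z_i=w_i-w_{i-1}$ satisfy
\begin{equation}\label{far}
\sum_{i=1}^k\mu(z_i)\ge\mu(w_k)\ge\frac{\mu(x)}r-\kappa .
\end{equation}
For given $z_1,\dots,z_k$, the BK inequality and translation invariance bound the
probability that such pieces exist by $\prod_i\pi_r(z_i)$. Summing over the
sequences that satisfy~\eqref{far}, we get
\begin{align*}
\P\bigl(D(0,x)\le(1-\eps)\mu(x)\bigr)
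&\le e^{\kappa-\mu(x)/r}\sum_{z_1,\dots,z_k}\ \prod_{i=1}^k\pi_r(z_i)e^{\mu(z_i)}
=e^{\kappa-\mu(x)/r}\,S_r^{\,k}\\
&\le\exp\Bigl(\kappa+(1+\eps)M-\frac{\eps^2\mu(x)}r\Bigr).
\end{align*}
Since $\mu(x)\ge\|x\|$, this proves Theorem~\ref{devinf}, and with it
Theorem~\ref{main}.\qed

\section{Large deviations for the asymptotic shape: Proof of
Corollary~\ref{devshape}}\label{shape}

This deduction is essentially that of \cite[Section~5]{GM07}. We may assume that
$\eps<1$ and that $t\ge1/\eta$, where $\eta=\eps/(6\kappa)$. By
Theorem~\ref{main}, Lemma~\ref{regular} and a union bound, the following holds with
probability at least $1-Ae^{-ct}$, also conditionally on $\{0\in C_\infty\}$:
\begin{itemize}
\item if $0\lr x$ and $\|x\|\ge\eta t$, then $|D(0,x)-\mu(x)|<\eta\mu(x)$;
\item the cube $\Lambda(v,\eta t)$ is regular for every $v\in\Lambda(0,2t)$.
\end{itemize}
Assume this, and that $0\in C_\infty$. Every $x\in B_t$ then satisfies
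$\mu(x)\le\max\bigl(\kappa\eta t,\ t/(1-\eta)\bigr)\le(1+2\eta)t$.

Conversely, let $y\in\Rd$ with $\mu(y)\le t$. Take $v\in\Zd$ with
$\|v-(1-3\kappa\eta)y\|\le1$, and then $x\in C_\infty\cap\Lambda(v,\eta t)$. We have
$\mu(x-y)\le5\kappa\eta t$ and $\mu(x)\le(1-\eta)t$. Hence $x\in B_t$: this follows
from the first property if $\|x\|\ge\eta t$, and from the regularity of
$\Lambda(0,\eta t)$ otherwise. Therefore
$\mathcal D(B_t/t,\mathcal B_\mu)\le5\kappa\eta<\eps$.\qed

\end{document}
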